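\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{unnumberedremark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\xqed[1]{\leavevmode\unskip\penalty9999 \hbox{}\nobreak\hfill\quad\hbox{#1}}
\newcommand\qetr{\xqed{$\triangle$}}
\newcommand\qrem{\xqed{$\spadesuit$}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
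\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\Mb}{\overline M}
\allowdisplaybreaks

\begin{document}
\title[Motivic asymptotics via a random walk]{Motivic Asymptotics of Moduli Spaces of Curves via a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14C30, 05A16, 60F05}
\keywords{Moduli spaces of curves, Hassett spaces, motivic measures,
tameness, Lagrange inversion, central limit theorem}

\begin{abstract}
G.\,Cotti has determined the fixed-genus growth of tame motivic measures
of the moduli spaces $\Mb_{g,n}$ and of their all-light Hassett
counterparts. We give a short proof of this theorem, with the same
hypotheses and constants. The new step is an exact formula: after
normalization, the measure of $\Mb_{g,n}$ is the expected value of the
all-light measure, when the number of light markings is the endpoint of a
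centered random walk with $n$ steps. The central limit theorem then carries
the all-light asymptotics to the ordinary chamber, in all positive genera
at once and without any analytic hypothesis. This replaces the analytic
continuation of the inverse heavy/light coordinate, its Puiseux expansion,
and the singularity-transfer theorems. The formal identities that we need
are proved by direct stratification, without wall crossing. We also recover
the applications to Hodge numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\medskip\noindent\textbf{1.1. The problem and the generating series.}
The space $\Mb_{g,n}$ of stable pointed curves has a smaller companion
$\Mb_{g,(0^+)^n}$, in which the markings have very small weight and may
collide freely \cite{Hassett}. In fixed genus, the invariants of the
all-light spaces are the easier ones to estimate. This leads to the
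following question.
\begin{center}
\begin{minipage}{.88\textwidth}
\centering\itshape
Can the growth of an invariant of $\Mb_{g,n}$ be read directly from its
growth on the all-light spaces?
\end{minipage}
\end{center}
We show that it can, and obtain in this way a simple proof of the theorem
of G.\,Cotti on tameness and fixed-genus asymptotics \cite{CottiII}. For
completeness we also prove the three other main theorems of that paper.
No result of \cite{CottiII} is assumed.

A \emph{motivic measure} is a unital homomorphism
$\mu:K_0(\Var_\C)\to\mathsf R$ to a commutative ring. We put
$\lambda=\mu(\LL)$, where $\LL=[\mathbb A^1]$. All moduli spaces are coarse,
and all series have coefficients in $\mathsf R\otimes\Q$. Set
\[
A_g(z)=\sum_n\mu(\Mb_{g,(0^+)^n})\frac{z^n}{n!}\quad(g\ge1),\qquad
G_g(t)=\sum_n\mu(\Mb_{g,n})\frac{t^n}{n!}\quad(g\ge0),
\]
where the sums run over $n\ge0$ with $2g-2+n>0$.

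\medskip\noindent\textbf{1.2. The formal identities.}
The following series depend only on $\lambda$:
\begin{gather*}
\Phi(z)=z-\sum_{n\ge3}(\lambda+\dots+\lambda^{n-2})\frac{z^n}{n!},\\
R(z)=\sum_{n\ge1}(\lambda-1)^{n-1}\frac{z^n}{n!},\qquad
P(z)=\frac1{1-R(z)}.
\end{gather*}
Let $\Psi$ be the compositional inverse of $\Phi$. For $g\ge2$, let
$\gamma_g=\sum_\Gamma1/|\Aut\Gamma|$, summed over the connected trivalent
multigraphs with first Betti number $g$. Define remainders $\mathcal R_g$ by
\begin{equation}\label{eq:remainders}
\begin{aligned}
A_1&=\tfrac12\log P+\mathcal R_1,\\
A_g&=\gamma_g\,e^{2(g-1)(\lambda-2)z}P^{3g-3}+\mathcal R_g\qquad(g\ge2).
\end{aligned}
\end{equation}

\begin{maintheorem}[Formal identities, \cite{CottiII}]\label{thm:formal}
Let $\mu$ be any motivic measure.
\begin{enumerate}
\item[(i)] For $g\ge1$ one has $A_g=G_g\circ\Phi$ and $G_g=A_g\circ\Psi$.
Moreover, if $\overline L_n$ denotes the Losev--Manin space,
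\[
e^{\Psi(t)}=1+t+G_0'(t),\qquad
P(z)=1+\sum_{n\ge1}\mu(\overline L_n)\frac{z^n}{n!}=\frac{e^z}{\Phi'(z)}.
\]
\item[(ii)] For $g\ge2$, the series $\mathcal R_g$ is a finite $\Q$-linear
combination of terms $FP^k$ with $0\le k\le3g-4$, where $F$ is a product of
vertex series or a residual quotient difference.
\end{enumerate}
\end{maintheorem}
Part (i) is proved in Section~\ref{sec:change}. The terms in part (ii) are
defined in Section~\ref{sec:patterns}, and it is proved in
Section~\ref{sec:expansion}. The identity map of $K_0(\Var_\C)$ is an
allowed choice of $\mu$.

\medskip\noindent\textbf{1.3. Tameness and fixed-genus asymptotics.}
Now let $\mathsf R=\C$ and $\lambda>0$. Put
\[
\sigma=\frac{\log\lambda}{\lambda-1}\quad(\sigma=1\text{ if }\lambda=1),\qquad
\rho=\Phi(\sigma),\qquad a=\sqrt{\frac{2\rho}{\lambda e^\sigma}}.
\]
These numbers are positive (Lemma~\ref{lem:pole}). A \emph{$\Delta$-domain}
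is a set
\[
\{z:\ |z|<\sigma+\eta,\ z\ne\sigma,\ |\arg(z-\sigma)|>\vartheta\},
\qquad\eta>0,\quad0<\vartheta<\pi/2.
\]
It contains every point of the closed disk $|z|\le\sigma$ except $\sigma$.
Hypothesis $(\mathrm H_g)$ of \cite{CottiII} asks that $\mathcal R_g$
converge near $0$, continue analytically to a $\Delta$-domain, and
\begin{itemize}
\item for $g=1$, extend holomorphically across $\sigma$;
\item for $g\ge2$, be $O(|1-z/\sigma|^{-(3g-4)})$ as $z\to\sigma$ in that domain.
\end{itemize}
\emph{Vertex tameness} and \emph{graph tameness} are exponential bounds for
$\mu$ on certain explicit sequences of varieties. They are recalled in
Definition~\ref{def:tame}.

\begin{maintheorem}[Tameness and asymptotics, \cite{CottiII}]\label{thm:main}
Let $\mu$ be a complex-valued motivic measure with $\lambda>0$.
\begin{enumerate}
\item[(i)] If $\mu$ is vertex-tame, then $(\mathrm H_1)$ holds. If $\mu$ is
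graph-tame, then $(\mathrm H_g)$ holds for all $g\ge2$.
\item[(ii)] Let $g\ge2$ and $m=3g-3$. Under $(\mathrm H_g)$, as $n\to\infty$,
\begin{align*}
\mu(\Mb_{g,(0^+)^n})&\sim
\frac{\gamma_ge^{2(g-1)(\lambda-2)\sigma}}{\Gamma(m)(\lambda\sigma)^m}\,
n!\,\sigma^{-n}n^{m-1},\\
\mu(\Mb_{g,n})&\sim
\frac{\gamma_ge^{2(g-1)(\lambda-2)\sigma}}{\Gamma(m/2)(\lambda a)^m}\,
n!\,\rho^{-n}n^{m/2-1}.
\end{align*}
\item[(iii)] Under $(\mathrm H_1)$, as $n\to\infty$,
\[
\mu(\Mb_{1,(0^+)^n})\sim\tfrac12(n-1)!\,\sigma^{-n},\qquad
\mu(\Mb_{1,n})\sim\tfrac14(n-1)!\,\rho^{-n}.
\]
\end{enumerate}
\end{maintheorem}
Part (i) consists of Propositions~\ref{prop:Hg} and~\ref{prop:H1}. Parts
(ii) and (iii) are proved in Section~\ref{sec:proofmain}.

\medskip\noindent\textbf{1.4. The random walk.}
The proof in \cite{CottiII} reaches the ordinary chamber through the
complex geometry of $\Psi$. It determines the radius of convergence of
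$\Psi$, excludes all but one singularity on the boundary circle, expands
$\Psi$ there, and shows that composition with $\Psi$ preserves continuation
to dented disks. The transfer theorems of \cite{FO} are then applied. We
replace all of this by one statement about sequences, in which $\Psi$ is
only a formal series.

\begin{maintheorem}[Random-walk formula]\label{thm:walk}
Let $\lambda>0$. There is a centered random variable $\xi$ with values in
$\Z_{\le1}$ such that $\EE\,s^{-\xi}=\rho/\Phi(\sigma s)$ for $0<s\le1$. Let
$S_n$ be a sum of $n$ independent copies of $\xi$. For any $A\in\C[[z]]$ put
\[
\alpha_n=n\sigma^n[z^n]A(z),\qquad\beta_n=n\rho^n[t^n]A(\Psi(t))\qquad(n\ge1),
\]
and $\alpha_n=0$ for $n\le0$. Then
\begin{equation}\label{eq:walk}
\beta_n=\EE\,\alpha_{S_n}.
\end{equation}
If $\alpha_n/n^m\to c$ for some $m\ge0$ and $c\in\C$, then
$\beta_n/n^{m/2}\to\kappa_mc$, where
\[
\kappa_0=\frac12,\qquad
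\kappa_m=\Bigl(\frac\sigma a\Bigr)^m\frac{\Gamma(m)}{\Gamma(m/2)}\quad(m>0).
\]
\end{maintheorem}
The proof, in Section~\ref{sec:walk}, uses Lagrange inversion and the
classical central limit theorem. Thus in Theorem~\ref{thm:main} each
ordinary equivalent follows from the all-light one alone. The formula also
explains their shape. The exponent $m$ is halved because $S_n$ has size
$\sqrt n$. In genus one, $\frac12$ becomes $\frac14$ because $S_n$ is
positive with probability tending to $\frac12$.

\medskip\noindent\textbf{1.5. Hodge--Deligne realizations.}
The compactly supported Hodge--Deligne polynomial $E_c(-;u,v)$, evaluated at
$u,v\in\C$, is a motivic measure with $\lambda=uv$.

\begin{maintheorem}[Hodge applications, \cite{CottiII}]\label{thm:hodge}
For all $u,v\in\C$ the measure $E_c(-;u,v)$ is graph-tame. If $q=uv>0$, its
leading asymptotics in both chambers depend only on $g\ge1$ and $q$. For
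fixed $g\ge1$ and $q>0$, and for $X_n=\Mb_{g,n}$ or $X_n=\Mb_{g,(0^+)^n}$,
\[
\frac{\sum_{i\ne j}h^{i,j}(X_n)\,q^{(i+j)/2}}
{\sum_{i,j}h^{i,j}(X_n)\,q^{(i+j)/2}}\longrightarrow0\qquad(n\to\infty).
\]
\end{maintheorem}
This is proved in Section~\ref{sec:hodge}.

\begin{unnumberedremark}[Related work]
The Euler characteristic is treated in \cite{CottiI}, and Hodge numbers are
treated by J.\,Choi and Y.-H.\,Kiem \cite{ChoiKiem}. Like \cite{CottiII},
both papers analyze the singularity of $\Psi$. That method gives finer
information which we do not pursue, such as complete expansions and
estimates uniform in a complex parameter.

What is new here is the use of Theorem~\ref{thm:walk}. Its mechanism is
classical in the theory of random trees: \eqref{eq:walk} is a form of the
Otter--Dwass formula \cite{Otter,Dwass}, whose relation to Lagrange
inversion is explained in \cite{Pitman}; see also \cite{Janson}. The
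Lagrange form of the heavy/light transformation, and the positivity of its
coefficients, are recorded in \cite[Appendix~A]{CottiII}, but are not used
there to derive the asymptotics.

Our geometric arguments are shortened versions of known ones. For
Theorem~\ref{thm:formal}(i) we follow the rational-tail decomposition of
S.\,Kannan, S.\,Serpente and C.\,H.\,Yun \cite{KSY}, which goes back to
\cite{Getzler,Manin}. It works in the Grothendieck ring and makes the wall
crossings of \cite{CottiII} unnecessary. Decorations and support patterns
come from \cite{CottiI,CottiII}. We sum the quotient strata directly, so
that no correction terms enter the proof of Theorem~\ref{thm:main}. The
necklace decomposition appears in \cite{Kiem,CottiII}. The use of level
structures and of three evaluations in Section~\ref{sec:hodge} follows
\cite{CottiII}.
\qrem
\end{unnumberedremark}

\medskip\noindent\textbf{1.6. Structure of the paper.}
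Section~\ref{sec:tails} computes the chain series and the change of
variables. Section~\ref{sec:graphs} expands the all-light series and derives
the analytic hypotheses from tameness. Section~\ref{sec:asymptotics}
introduces the random walk and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:hodge} contains the Hodge
applications.

\medskip\noindent\textbf{Notation and conventions.}
Varieties are complex and may be disconnected, and $[n]=\{1,\dots,n\}$.
The \emph{series} of a sequence of varieties $X_n$ is
$\sum_n\mu(X_n)z^n/n!$. A sequence of numbers $x_n$ is \emph{exponentially
bounded} if $|x_n|\le C^{n+1}$ for some $C$; then $\sum_nx_nz^n/n!$ is
entire. The letter $\Gamma$ denotes a graph, except in the gamma function
$\Gamma(\cdot)$.

\section{Rational tails, chains, and the change of variables}\label{sec:tails}

We begin with two counting rules. They give the chain series and the
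heavy/light transformation directly.

\subsection{Counting rules and stability}

If a morphism $X\to Y$ is bijective on complex points, then $[X]=[Y]$.
Indeed, in characteristic zero it is an isomorphism over a nonempty open
subset of $Y$, and one concludes by Noetherian induction. We apply this to
maps that glue curves or repeat markings. Such maps are defined on families,
so they descend to coarse spaces. It therefore suffices to check that
isomorphism classes of curves correspond bijectively.

Next, let $Y$ and $Z$ be the series of $(Y_n)$ and $(Z_n)$. Then $YZ$ and,
if $Z_0=\varnothing$, also $Y\circ Z$ are respectively the series of
\[
\coprod_{[n]=B\sqcup B'}Y_{|B|}\times Z_{|B'|},\qquad\qquad
\coprod_\pi Y_{|\pi|}\times\prod_{B\in\pi}Z_{|B|},
\]
where $\pi$ runs over the set partitions of $[n]$ \cite[\S5.1]{Stanley}.

A component of a nodal curve has \emph{type} $(h,d)$ if its normalization
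has genus $h$ and contains $d$ preimages of nodes. We call it a \emph{leaf}
if its type is $(0,1)$, and a \emph{bridge} if its type is $(0,2)$. If it
carries $k$ markings, ordinary stability requires $2h-2+d+k>0$. All-light
stability requires $2h-2+d+k\epsilon>0$, where $0<n\epsilon<1$. So, for
$g\ge1$, a marked curve is all-light stable exactly when
\begin{equation}\label{eq:stable}
\text{it has no leaf, and each component with $2h-2+d=0$ is marked.}
\end{equation}
For a curve without leaves and with distinct markings, \eqref{eq:stable} is
also the condition of ordinary stability.

\subsection{Chains}

A bridge with two distinguished ends and a nonempty set $B$ of light
markings has moduli space $\mathcal C_B=\GG^B/\GG\cong\GG^{|B|-1}$. The
series of these spaces is $R$. Hence chains of $k$ marked bridges, read from
one end to the other, have series $R^k$. Chains of arbitrary length $k\ge0$
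have series $P$, and chains of length at least two have series
\[
T:=P-1-R.
\]
The points of $\overline L_n$ are the nonempty chains with labels $[n]$
\cite{LosevManin}, so $P=1+\sum_{n\ge1}\mu(\overline L_n)z^n/n!$.

In $e^zR(z)$ the coefficient of $z^n/n!$ is
$\sum_{k\ge1}\binom nk(\lambda-1)^{k-1}=1+\lambda+\dots+\lambda^{n-1}$.
Comparison with the definition of $\Phi$ gives
\begin{equation}\label{eq:Phiprime}
\Phi'(z)=e^z\bigl(1-R(z)\bigr),\qquad\text{that is,}\qquad P=e^z/\Phi'.
\end{equation}

\begin{lemma}[The dominant pole]\label{lem:pole}
Let $\lambda>0$. The function $(1-z/\sigma)P(z)$ is holomorphic and nowhere
zero in a disk of radius greater than $\sigma$ about $0$, and its value at
$\sigma$ is $1/(\lambda\sigma)$. Moreover,
\[
\sigma>0,\qquad\rho>0,\qquad\Phi'(\sigma)=0,\qquad\Phi''(\sigma)=-\lambda e^\sigma.
\]
\end{lemma}
\begin{proof}
For $\lambda\ne1$ we have $1-R=(\lambda-e^{(\lambda-1)z})/(\lambda-1)$, with
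zeros $(\log\lambda+2\pi ik)/(\lambda-1)$, $k\in\Z$. For $\lambda=1$ we have
$1-R=1-z$. In both cases $\sigma>0$ is the unique zero of least modulus of
the entire function $1-R$, and $R'(\sigma)=\lambda$. This proves the
statement on $P$. The rest follows from \eqref{eq:Phiprime}, which also
shows that $\Phi'>0$ on $[0,\sigma)$.
\end{proof}

\subsection{The change of variables}\label{sec:change}

\begin{proof}[Proof of Theorem~\ref{thm:formal}(i)]
For $g\ge1$, let $N_g$ be the series of the loci of curves without leaves in
$\Mb_{g,k}$. Put
\[
N_0(x)=\sum_{k\ge2}\mu(M_{0,k+1})\frac{x^k}{k!},\qquad
y(t)=t+\sum_{n\ge2}\mu(\Mb_{0,n+1})\frac{t^n}{n!}=t+G_0'(t).
\]
The composition rule gives four identities:
\begin{align*}
G_g(t)&=N_g(y(t)),&A_g(z)&=N_g(e^z-1),\\
y(t)-t&=N_0(y(t)),&\sum_{n\ge2}\mu(\PP^{n-2})\frac{z^n}{n!}&=N_0(e^z-1).
\end{align*}
Here are the corresponding bijections, in the same order.
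\begin{enumerate}
\item Cutting off the maximal rational tails of a stable curve, and marking
their attaching points, leaves a stable curve without leaves. Each marking
of this curve holds either one label or one tail.
\item By \eqref{eq:stable}, merging the coincident markings of an all-light
curve gives a stable curve without leaves. Each of its markings holds a
nonempty set of labels.
\item On a curve in $\Mb_{0,n+1}$, the component with the last marking has
$k\ge2$ other special points. Each holds one label or one tail.
\item The space $\PP^{n-2}$ parametrizes nonconstant $n$-tuples in
$\mathbb A^1$ up to affine maps. Merging equal entries and marking $\infty$
gives a point of some $M_{0,k+1}$ with $k\ge2$.
\end{enumerate}
The third identity says that $y$ is the compositional inverse of
$x-N_0(x)$. Since $\mu(\PP^{n-2})=1+\lambda+\dots+\lambda^{n-2}$, the fourth
says that $\Phi(z)=x-N_0(x)$ at $x=e^z-1$. Therefore $y(\Phi(z))=e^z-1$, or
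equivalently $e^\Psi=1+y$. The first two identities now give
$G_g\circ\Phi=A_g$. The formulas for $P$ were proved above.
\end{proof}

\section{The all-light series and tameness}\label{sec:graphs}

For $g\ge2$ we write $A_g$ as a polynomial in $T$, whose coefficients are
series of finite quotients. Tameness makes these coefficients entire. Genus
one is treated at the end of the section.

\subsection{Decorations, patterns, and tameness}\label{sec:patterns}

For $2h-2+d>0$, the \emph{vertex space} $\mathcal V_{h,d,n}$ parametrizes
smooth curves of genus $h$ with $d$ distinct heavy markings and $n$ light
markings. The light markings avoid the heavy ones and may coincide with
each other. The series of these spaces is the \emph{vertex series}
$V_{h,d}$. Since
$\mathcal V_{0,3,n}=(\PP^1\setminus\{0,1,\infty\})^n$, we have
$V_{0,3}=e^{(\lambda-2)z}$.

Let $g\ge2$. Take the dual graph of an all-light curve, forget the markings,
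and suppress the vertices of the bridges. By \eqref{eq:stable} the result is
a connected graph $\Gamma$ whose vertices have types $(h_v,d_v)$ with
$2h_v-2+d_v\ge1$. It is called the \emph{stabilization graph}. If it has
$n_V$ vertices and $n_E$ edges, then
\[
\sum_v(2h_v-2+d_v)=2g-2,\qquad n_E=g-1+n_V-\sum_vh_v.
\]
Thus $n_V\le2g-2$ and $n_E\le3g-3$. The equality $n_E=3g-3$ holds exactly
when $\Gamma$ is \emph{trivalent}, meaning that it has $2g-2$ vertices, all
of type $(0,3)$. We fix one graph in each of the finitely many isomorphism
classes. Automorphisms act on half-edges and preserve the genera; in
particular a loop may be reversed.

A \emph{decoration} $\delta$ of $\Gamma$ assigns a set $B_v$ to each vertex,
and to each edge a possibly empty sequence of nonempty sets, listed from
one half-edge to the other. These sets must be disjoint, with union $[n]$.
Put
\[
X_\delta=\prod_v\mathcal V_{h_v,d_v,|B_v|}\times\prod_B\mathcal C_B,
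\]
where $B$ runs over the sets on the edges. At $v$, the heavy markings are
indexed by half-edges and the light ones by $B_v$.

The \emph{pattern} $p$ of $\delta$ records which sets $B_v$ are nonempty,
and whether each edge has length $0$, $1$, or at least $2$. Let $L_p$ be the
set of edges of the last kind, called \emph{long}. Let
$H_p\subseteq\Aut\Gamma$ be the group of automorphisms that fix each vertex
with $B_v\ne\varnothing$, preserve each edge of length one, and fix both
half-edges of each long edge. Distinct nonempty sets of a decoration are
disjoint, so an automorphism fixing $\delta$ can neither move one of them
nor reverse a long edge. It follows that
\begin{equation}\label{eq:stabilizer}
H_p\text{ is the stabilizer of every decoration with pattern }p.
\end{equation}
If every edge is long, $H_p$ fixes all half-edges and is trivial.

Distribute $[n]$ over the vertices and the edges of length one, in all ways
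allowed by $p$. Let $Z_{p,n}$ be the disjoint union of the resulting products
of vertex spaces and spaces $\mathcal C_B$. The group $H_p$ acts on each
product by permuting the vertex factors without light markings and by
relabeling heavy markings and ends of bridges. Write $Z_p$ and $Q_p$ for the
series of $Z_{p,n}$ and $Z_{p,n}/H_p$.

When $H_p\ne1$ and $J\subseteq L_p$, the \emph{residual family} $Y_{p,J,n}$
is defined like $Z_{p,n}$, except that each edge of $L_p\setminus J$ also
receives a set $B$ of labels. This set contributes a factor $\mathcal C_B$,
or a point if $B=\varnothing$, on which $H_p$ acts trivially. In particular
$Y_{p,L_p,n}=Z_{p,n}$. The \emph{residual quotient difference} is the series
with coefficients $\mu(Y_{p,J,n}/H_p)-\mu(Y_{p,J,n})/|H_p|$. By the product
rule it equals
\begin{equation}\label{eq:difference}
\bigl(Q_p-Z_p/|H_p|\bigr)(1+R)^{|L_p\setminus J|}.
\end{equation}

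\begin{definition}[{\cite[Section~7.4]{CottiII}}]\label{def:tame}
A complex-valued measure $\mu$ is \emph{vertex-tame} if each sequence
$\mu(\mathcal V_{h,d,n})$, $n\ge0$, is exponentially bounded. It is
\emph{graph-tame} if, in addition, the sequences $\mu(Y_{p,J,n})$ and
$\mu(Y_{p,J,n}/H_p)$ are exponentially bounded for every residual family of
every stabilization graph.
\end{definition}

\subsection{The graph expansion}\label{sec:expansion}

\begin{proposition}\label{prop:expansion}
For every motivic measure and every $g\ge2$,
\begin{equation}\label{eq:expansion}
A_g=\sum_\Gamma\sum_p\frac{|H_p|}{|\Aut\Gamma|}\,Q_p\,T^{|L_p|}.
\end{equation}
The terms with $|L_p|=3g-3$ add up to
$\gamma_ge^{2(g-1)(\lambda-2)z}T^{3g-3}$.
\end{proposition}
\begin{proof}
By normalization at the nodes, a point of $\coprod_\delta X_\delta$ is the
same as an all-light curve together with an identification of its
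stabilization graph with $\Gamma$. The group $\Aut\Gamma$ changes this
identification. So gluing defines a bijective morphism
\[
\coprod_\Gamma\Bigl(\coprod_\delta X_\delta\Bigr)\Big/\Aut\Gamma
\longrightarrow\Mb_{g,(0^+)^n}.
\]
By \eqref{eq:stabilizer}, the orbit of a decoration $\delta$ with pattern
$p$ has $|\Aut\Gamma|/|H_p|$ elements, and it contributes $X_\delta/H_p$ to
the source. Hence
\[
\mu(\Mb_{g,(0^+)^n})=\sum_\Gamma\sum_p\frac{|H_p|}{|\Aut\Gamma|}
\sum_{\delta\text{ of pattern }p}\mu(X_\delta/H_p).
\]
The group $H_p$ acts trivially on the factors of $X_\delta$ that come from
long edges, so these factors split off from the quotient. The product rule
gives \eqref{eq:expansion}.

If $|L_p|=3g-3$, then $\Gamma$ is trivalent, every edge is long, and
$H_p=1$. For a fixed $\Gamma$, the sum of $Q_p=Z_p$ over these patterns is
$V_{0,3}^{2g-2}$.
\end{proof}

\begin{proposition}\label{prop:Hg}
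If $\lambda>0$ and $\mu$ is graph-tame, then $(\mathrm H_g)$ holds for all
$g\ge2$.
\end{proposition}
\begin{proof}
Each $Q_p$ is entire. For $H_p\ne1$ this is the case $J=L_p$ of
Definition~\ref{def:tame}. For $H_p=1$, the series $Q_p=Z_p$ is a product of
factors $V_{h,d}(0)$, $V_{h,d}-V_{h,d}(0)$ and $R$, which are entire.
Substitute $T=P-1-R$ in Proposition~\ref{prop:expansion}. This shows that
$\mathcal R_g$ is a polynomial in $P$ of degree at most $3g-4$ with entire
coefficients. Now apply Lemma~\ref{lem:pole}.
\end{proof}

The form of the remainder in Theorem~\ref{thm:formal}(ii) is not needed for
the asymptotics, but it follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:formal}(ii)]
In \eqref{eq:expansion} write $Q_p=Z_p/|H_p|+(Q_p-Z_p/|H_p|)$. As
$1+R+T=P$, the first summands add up to
$\sum_\Gamma|\Aut\Gamma|^{-1}P^{n_E}\prod_vV_{h_v,d_v}$. Here the trivalent
graphs give the main term of \eqref{eq:remainders}, and the others have
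$n_E\le3g-4$. The second summand vanishes unless $H_p\ne1$, and then
$|L_p|\le3g-4$. Expanding $T^{|L_p|}=(P-(1+R))^{|L_p|}$ turns it into a
signed sum of the series \eqref{eq:difference}, multiplied by $P^{|J|}$.
\end{proof}

\subsection{Genus one}

\begin{proposition}\label{prop:H1}
If $\lambda>0$ and $\mu$ is vertex-tame, then $\mathcal R_1$ is entire. In
particular $(\mathrm H_1)$ holds.
\end{proposition}
\begin{proof}
A nodal curve of genus one without leaves is either smooth or a cycle of
$j\ge1$ bridges. Let $I$ be the series of the smooth loci. Regard the first
marking as heavy; each other marking either equals it or avoids it. Thus
$I'=e^zV_{1,1}$, and $I$ is entire.

For $j\ge3$, the dihedral group of order $2j$ acts freely on the ordered
partitions of the labels into $j$ nonempty sets. So the cycles of length $j$
contribute $R^j/2j$. The sum over $j\ge3$ is
$\frac12\log P-\frac12R-\frac14R^2$.

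It remains to bound the cycles of length $j=1,2$. For each of the at most
$2^n$ partitions of $[n]$ into $j$ blocks, they are parametrized by
$\GG^k/\iota$, where $k=n-j$ and $\iota$ inverts all coordinates. The
involution comes from exchanging the two ends of every bridge. We claim that
\[
\mu(\GG^k/\iota)=\tfrac12\bigl((\lambda+1)^k+(\lambda-1)^k\bigr),
\]
which is exponentially bounded and so completes the proof.

Inversion on $\PP^1$ is conjugate to $x\mapsto-x$. Hence $(\PP^1)^k/\iota$
is a union of $\binom ki$ pieces $\mathbb A^i/{\pm1}$ for each $0\le i\le k$.
Removing the origin from such a piece leaves a Zariski locally trivial
$\GG$-bundle over $\PP^{i-1}$, so the piece has class $\LL^i$. Therefore
$\mu((\PP^1)^k/\iota)=(\lambda+1)^k$. The complement of $\GG^k$ in
$(\PP^1)^k$ splits into two constructible sets, according as the first
coordinate outside $\GG$ is $0$ or $\infty$. These sets are exchanged by
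$\iota$, so the image of the complement has measure
$\frac12((\lambda+1)^k-(\lambda-1)^k)$. Subtraction proves the claim.
\end{proof}

\section{The random walk and the asymptotics}\label{sec:asymptotics}

Throughout this section $\lambda>0$. We prove Theorem~\ref{thm:walk}, and
then combine it with one Cauchy estimate for the all-light series.

\subsection{Proof of the random-walk formula}\label{sec:walk}

We use three textbook facts. The first is Lagrange inversion
\cite[\S5.4]{Stanley}: for every formal series $A$ and every $n\ge1$,
\begin{equation}\label{eq:lagrange}
n[t^n]A(\Psi(t))=[z^{-1}]\,A'(z)\Phi(z)^{-n}.
\end{equation}
The second is the central limit theorem: if $S_n$ is a sum of $n$
independent copies of a centered variable of variance $\nu>0$, then
$S_n/\sqrt n$ converges in law to a centered Gaussian of variance $\nu$. The
third concerns variables $W_n$ converging in law to $W$. If $f$ is almost
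surely continuous at $W$ and $\EE f(W_n)^2$ is bounded, then
$\EE f(W_n)\to\EE f(W)$. For the last two facts see
\cite[\S\S25, 27]{Billingsley}.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
\emph{The step distribution.}
Write $\Phi(z)=z(1-\varphi(z))$. The function $\varphi$ is entire, has
nonnegative coefficients, and vanishes at $0$. Since $\rho>0$, we have
$\varphi(\sigma)<1$. So, for some $\varepsilon>0$ and all
$0<s<1+\varepsilon$,
\[
\frac{\rho}{\Phi(\sigma s)}=\frac\rho{\sigma s}\sum_{i\ge0}\varphi(\sigma s)^i
=\sum_{j\le1}\pi_js^{-j},\qquad\pi_j\ge0.
\]
At $s=1$ the sum equals $1$. Define $\xi$ by $\Pr(\xi=j)=\pi_j$. By
Lemma~\ref{lem:pole}, for real $\theta$ near $0$,
\begin{equation}\label{eq:mgf}
\EE\,e^{-\theta\xi}=\frac\rho{\Phi(\sigma e^\theta)}
=1+\frac\nu2\theta^2+O(\theta^3),\qquad
\nu=\frac{\lambda e^\sigma\sigma^2}\rho=\frac{2\sigma^2}{a^2}.
\end{equation}
Thus $\xi$ has mean $0$ and variance $\nu$.

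\smallskip\noindent\emph{The exact formula.}
The right side of \eqref{eq:lagrange} is the constant term of
$zA'(z)\Phi(z)^{-n}$. At $z=\sigma s$ we have
\[
zA'(z)=\sum_{j\ge1}\alpha_js^j,\qquad
\rho^n\Phi(z)^{-n}=\sum_{j\le n}\Pr(S_n=j)s^{-j}.
\]
Taking the constant term of the product gives
$\beta_n=\sum_{j=1}^n\alpha_j\Pr(S_n=j)$, which is \eqref{eq:walk}.

\smallskip\noindent\emph{The limit.}
Put $f(x)=x^m$ for $x>0$ and $f(x)=0$ for $x\le0$. The variables
$W_n=S_n/\sqrt n$ converge in law to a centered Gaussian $W$ of variance
$\nu$. By \eqref{eq:mgf}, $\EE\,e^{W_n}=(1+O(1/n))^n$ is bounded. As $f(x)^2$
is at most a constant times $e^x$, we get
\[
\EE f(W_n)\longrightarrow\EE f(W)
=\frac{(2\nu)^{m/2}}{2\sqrt\pi}\,\Gamma\Bigl(\frac{m+1}2\Bigr)=\kappa_m.
\]
For $m>0$ the last equality is the duplication formula
$\sqrt\pi\,\Gamma(m)=2^{m-1}\Gamma(\frac m2)\Gamma(\frac{m+1}2)$.

Given $\varepsilon>0$, there are $j_0$ and $C$ such that
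$|\alpha_j-cf(j)|\le\varepsilon f(j)+C\,\mathbf 1_{1\le j\le j_0}$ for all
$j\in\Z$. Then \eqref{eq:walk} gives
\[
\bigl|n^{-m/2}\beta_n-c\,\EE f(W_n)\bigr|
\le\varepsilon\,\EE f(W_n)+C\Pr(1\le S_n\le j_0).
\]
The last probability tends to $0$, because $W$ has no atom at $0$. Let
$n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{example}[Three markings]
The first probabilities are $\pi_1=\rho/\sigma$, $\pi_0=0$ and
$\pi_{-1}=\lambda\rho\sigma/6$. For $A=A_g$ and $n=3$, formula
\eqref{eq:walk} becomes
\[
\mu(\Mb_{g,3})=\mu(\Mb_{g,(0^+)^3})+\lambda\,\mu(\Mb_{g,1}).
\]
This reflects the replacement of a triple collision by a tail varying in
$\Mb_{0,4}=\PP^1$.
\qetr
\end{example}

\subsection{Coefficient asymptotics in fixed genus}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Apply Theorem~\ref{thm:walk} to $A=A_g$. By Theorem~\ref{thm:formal}(i),
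\[
\alpha_n=\frac{\sigma^n\mu(\Mb_{g,(0^+)^n})}{(n-1)!},\qquad
\beta_n=\frac{\rho^n\mu(\Mb_{g,n})}{(n-1)!}.
\]

Let $g=1$. By $(\mathrm H_1)$ and Lemma~\ref{lem:pole}, the series
$A_1+\frac12\log(1-z/\sigma)$ has radius of convergence greater than
$\sigma$. Hence $\alpha_n\to\frac12$, and Theorem~\ref{thm:walk} with $m=0$
gives $\beta_n\to\frac14$.

Let $g\ge2$. Put $m=3g-3\ge3$ and
$K=\gamma_ge^{2(g-1)(\lambda-2)\sigma}(\lambda\sigma)^{-m}$. By
$(\mathrm H_g)$ and Lemma~\ref{lem:pole}, the function
$F(x)=A_g(\sigma x)-K(1-x)^{-m}$ is holomorphic for $|x|<1$ and satisfies
$|F(x)|\le C|1-x|^{1-m}$ there. (Away from $x=1$ the bound follows from
compactness.) For $n\ge2$, take the circle of radius $r=1-1/n$. On it
$|1-x|\ge1/n$, and $r^{-n}\le4$. Cauchy's formula gives
\[
|[x^n]F|\le\frac{4Cn^{m-3}}{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-re^{i\theta}|^2}
=\frac{4Cn^{m-3}}{1-r^2}\le4Cn^{m-2}.
\]
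Since $[x^n](1-x)^{-m}=\binom{n+m-1}{m-1}$, we obtain
\begin{equation}\label{eq:alpha}
\alpha_n=\frac K{\Gamma(m)}\,n^m+O(n^{m-1}).
\end{equation}
This is the all-light equivalent. Theorem~\ref{thm:walk} now gives
$\beta_n\sim K(\sigma/a)^mn^{m/2}/\Gamma(m/2)$, which is the ordinary one.
\end{proof}

\begin{remark}[Weaker hypotheses]
For $g\ge2$, the proof uses only that $\mathcal R_g$ is holomorphic and
$O(|1-z/\sigma|^{-(3g-4)})$ throughout the open disk $|z|<\sigma$.
Continuation beyond this disk plays no role in either chamber.
\qrem
\end{remark}

\begin{remark}[Genus zero]
Differentiating $e^\Psi=1+t+G_0'$ gives $1+G_0''=P\circ\Psi$. For $A=P$,
Lemma~\ref{lem:pole} gives $\alpha_n\sim n/(\lambda\sigma)$. So
Theorem~\ref{thm:walk} with $m=1$ yields
\[
\mu(\Mb_{0,n})\sim\frac{\rho^2}{\lambda a\sqrt\pi}\,n!\,\rho^{-n}n^{-5/2}.
\]
As $\rho^2/(\lambda a)=\rho e^\sigma a/2$, this is the leading term found in
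\cite{CottiII}.
\qrem
\end{remark}

\section{Hodge tameness and diagonal concentration}\label{sec:hodge}

Tameness of the Hodge--Deligne measures reduces to a bound on Betti
numbers, which we obtain by cutting a fixed base into simplices. Write
$b_c(Y)=\sum_k\dim H_c^k(Y;\Q)$. This number is multiplicative for products,
and subadditive for the decomposition into a closed subset and its
complement. It does not increase on passing to a finite quotient, because
$H_c^\bullet(Y/H;\Q)=H_c^\bullet(Y;\Q)^H$.

\subsection{The Betti bound}

\begin{lemma}\label{lem:betti}
For fixed $(h,d)$, the sequence $b_c(\mathcal V_{h,d,n})$ is exponentially
bounded.
\end{lemma}
\begin{proof}
The stack $\mathcal M_{h,d}$ is the quotient of a quasi-projective variety
$U$ by a finite group $\Lambda$. One can take $U=M_{0,d}$ for $h=0$, and
curves with a level-$3$ structure for $h\ge1$ \cite[Chapter~XVI]{ACG}. Let
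$\mathcal X\to U$ be the universal curve with its $d$ sections removed, and
let $\mathcal X^n_U$ be its $n$-th fiber power. Then
$\mathcal V_{h,d,n}=\mathcal X^n_U/\Lambda$.

By Hardt's theorem, a continuous semialgebraic map is topologically trivial
over each piece of some finite semialgebraic partition of its target
\cite[Theorem~9.3.2]{BCR}. Apply this to $\mathcal X\to U$. A projective
closure of $U$ has a finite triangulation in which each piece is a union of
open simplices \cite[Theorem~9.2.1]{BCR}. Thus $U$ is a disjoint union of
$N$ open simplices, over each of which $\mathcal X$ is trivial. The fiber
$F$ is a surface of genus $h$ with $d$ punctures.

Over a simplex of dimension $k$, the space $\mathcal X^n_U$ is homeomorphic
to $\mathbb R^k\times F^n$. Filtering $U$ by its skeleta, we get
$b_c(\mathcal V_{h,d,n})\le b_c(\mathcal X^n_U)\le N\,b_c(F)^n$.
\end{proof}

\subsection{Universality and concentration}

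We use two facts from Hodge theory \cite{PS}. The Hodge types $(i,j)$
occurring in $H_c^\bullet(Y)$ satisfy $0\le i,j\le\dim Y$, so that
\begin{equation}\label{eq:Ebound}
|E_c(Y;u,v)|\le\max(1,|u|,|v|)^{2\dim Y}\,b_c(Y).
\end{equation}
A projective variety with finite quotient singularities, such as $X_n$, has
pure cohomology, so that $E_c(X_n;-x,-y)=\sum_{i,j}h^{i,j}(X_n)x^iy^j$.

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Since $\dim\mathcal V_{h,d,n}=3h-3+d+n$, vertex tameness follows from
Lemma~\ref{lem:betti} and \eqref{eq:Ebound}. Let $k$ be the total number of
vertices and edges of $\Gamma$. A residual variety $Y_{p,J,n}$ has dimension
at most $3g-3+n$. It is a disjoint union of at most $k^n$ products, each
with at most $k$ factors, among which the $n$ labels are shared. Every
factor is a vertex space, a point, or a torus $\mathcal C_B$ with
$b_c(\mathcal C_B)=2^{|B|-1}$. Hence $b_c(Y_{p,J,n})$ is exponentially
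bounded, and so is $b_c(Y_{p,J,n}/H_p)$. By \eqref{eq:Ebound}, the measure
is graph-tame. If $q=uv>0$, Theorem~\ref{thm:main} applies with $\lambda=q$,
and its equivalents involve only $g$ and $q$.

Put $e_n(s)=E_c(X_n;-s\sqrt q,-\sqrt q/s)$ for $s>0$. The denominator in the
theorem is $e_n(1)$. We have just shown that
$e_n(2)\sim e_n(\frac12)\sim e_n(1)$. On the other hand,
\begin{align*}
e_n(2)+e_n(\tfrac12)-2e_n(1)
&=\sum_{i,j}h^{i,j}(X_n)\,q^{(i+j)/2}\bigl(2^{i-j}+2^{j-i}-2\bigr)\\
&\ge\frac12\sum_{i\ne j}h^{i,j}(X_n)\,q^{(i+j)/2}.
\end{align*}
The left side is $o(e_n(1))$, and the result follows.
\end{proof}

\begin{remark}[Rates]
Let $g\ge2$. By \eqref{eq:alpha}, the combination of three evaluations used
above has $\alpha_n=O(n^{m-1})$. The walk depends only on $q$, so
\eqref{eq:walk} applies to this combination and gives
$\beta_n=O(n^{(m-1)/2})$. For every $q>0$, the off-diagonal proportion is
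therefore $O(n^{-1})$ in the all-light chamber and $O(n^{-1/2})$ in the
ordinary one. For $q=1$, Choi and Kiem proved that these are the exact
orders \cite{ChoiKiem}.
\qrem
\end{remark}

\end{document}
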